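# A short proof that the largest-eigenvalue process of a generalized Wishart matrix is a last-passage process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieker and Warren proved that the largest-eigenvalue process of a generalized Wishart matrix has the law of an inhomogeneous exponential last-passage process, as conjectured by Borodin and Péché. We give a short, self-contained proof that computes neither law. We show directly that the largest eigenvalue obeys the last-passage recursion in distribution. The exponential weights come from a volume-preserving flow on matrices that raises the largest eigenvalue at unit speed.

## 1. Introduction

Fix $N\ge1$ and real numbers $\pi_1,\dots,\pi_N$ and $\hat\pi_1,\hat\pi_2,\dots$ such that $\pi_i+\hat\pi_j>0$ for all $i,j$. Consider two arrays of independent random variables, indexed by the sites $(i,j)$ with $1\le i\le N$ and $j\ge1$:

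- $A_{ij}$ is complex Gaussian, with density proportional to $e^{-(\pi_i+\hat\pi_j)|z|^2}$;
- $W_{ij}$ is exponential with rate $\pi_i+\hat\pi_j$.

Let $A^{k,n}$ be the top-left $k\times n$ block of the first array, and let $\|\cdot\|$ be the operator norm. Put

$$
X(k,n)=\|A^{k,n}\|^2,\qquad Y(k,n)=\max_{\gamma}\sum_{(i,j)\in\gamma}W_{ij},
$$

where $\gamma$ ranges over the up-right paths from $(1,1)$ to $(k,n)$. Thus $X(k,n)$ is the largest eigenvalue of $A^{k,n}(A^{k,n})^*$, and also of $(A^{k,n})^*A^{k,n}$. We give empty matrices norm $0$, and we set $X(k,n)=Y(k,n)=0$ if $k=0$ or $n=0$.

**Theorem 1 (Dieker–Warren [7, Theorem 1.1]).** *The processes $\{X(N,n):n\ge1\}$ and $\{Y(N,n):n\ge1\}$ have the same law.*

The hypothesis in [7] is $\pi_i>0$ and $\hat\pi_j\ge0$, which is a special case of ours.

### Previous results and proofs

For a single $n$, the identity is due to Johansson [13] for constant parameters, to Baik, Ben Arous and Péché [2] for one set of parameters, and to Borodin and Péché [5] for two sets. The process version was conjectured in [5]. Special cases of it follow from work of Forrester and Rains [11], Defosseux [6], and Forrester and Nagao [10].

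The general proof in [7] shows that both processes are the first coordinate of the same $N$-dimensional Markov chain.

- On the matrix side, it takes the transition density of the whole spectrum in the homogeneous case from [6, 11]. It then changes measure and applies the Harish-Chandra–Itzykson–Zuber (HCIZ) formula.
- On the percolation side, it uses the Robinson–Schensted–Knuth (RSK) correspondence, Greene's theorem, Schur polynomials, and a limit from geometric to exponential weights.

There are other treatments of each half. For the spectrum, see Adler, van Moerbeke and Wang [1] and Sun [15]. For percolation, one can use RSK directly on real weights [14], the short RSK argument of Dimitrov and Yang [8], or intertwined dynamics on Gelfand–Tsetlin patterns [4, 16]. Every route to Theorem 1 that I know computes the joint law of all the eigenvalues and matches it with the law of an enlarged percolation model.

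### What is new

The contribution of this note is the proof. It involves no eigenvalue other than the largest, and it treats all parameters at once. It uses no eigenvalue density, integral over the unitary group, RSK, symmetric function, determinant identity, intertwining or scaling limit. The only fact needed about percolation is the recursion

$$
Y(k,n)=\max\{Y(k-1,n),\,Y(k,n-1)\}+W_{kn}.\tag{1}
$$

Section 2 proves a matrix analogue of (1), and Section 3 concludes by induction. The induction gives the equality in law along every down-right path, not only along a row.

Beyond calculus and linear algebra, we use two textbook facts.

- **(F1)** A simple eigenvalue $\lambda$ of a Hermitian matrix $M$, and the projection $uu^*$ onto a corresponding unit eigenvector $u$, depend smoothly on $M$. Moreover, $d\lambda=u^*(dM)u$.
- **(F2)** An integral curve of a smooth vector field on an open set $\Omega\subset\mathbb R^d$ can be continued as long as it stays in a compact subset of $\Omega$. If the field has zero divergence, its flow preserves Lebesgue measure (Liouville's theorem).

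## 2. The corner lemma

Fix a site $(k,n)$ and put $c=\pi_k+\hat\pi_n$. For $Z\in\mathbb C^{k\times n}$ define

$$
\begin{aligned}
\lambda&=\|Z\|^2,\\
R&=\text{the top-left }(k-1)\times(k-1)\text{ block of }ZZ^*,\\
C&=\text{the top-left }(n-1)\times(n-1)\text{ block of }Z^*Z,\\
G&=\lambda-\max\{\|R\|,\|C\|\}.
\end{aligned}
$$

So $R$ is the Gram matrix of the first $k-1$ rows, and $C$ is the Gram matrix of the first $n-1$ columns. For $Z=A^{k,n}$ we have $\|R\|=X(k-1,n)$ and $\|C\|=X(k,n-1)$. Hence

$$
X(k,n)=\max\{X(k-1,n),\,X(k,n-1)\}+G.\tag{2}
$$

**Lemma 2.** *For $Z=A^{k,n}$, the gap $G$ is exponential with rate $c$ and is independent of $(R,C)$.*

The idea is visible when $k=n=1$. The map $z\mapsto z\sqrt{1+t/|z|^2}$ preserves area and adds $t$ to $|z|^2$, so the squared modulus of a complex Gaussian is exponential. This map is the Hamiltonian flow of $\arg z$. In general, we replace $z$ by the corner entry of the best rank-one approximation of $Z$.

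*Proof.* Write $\mathrm i=\sqrt{-1}$. Regard $\mathbb C^{k\times n}$ as a real Euclidean space with inner product $\langle Z,Z'\rangle=\operatorname{Re}\operatorname{tr}(Z^*Z')$. The density of $A^{k,n}$ is proportional to $e^{-H}$, where

$$
H(Z)=\sum_{i\le k,\ j\le n}(\pi_i+\hat\pi_j)|Z_{ij}|^2 .
$$

**Step 1. The open set $\Omega=\{G>0\}$ has full measure.** Fix the matrix $Z'$ formed by the first $k-1$ rows. Choose a unit vector $w\in\mathbb C^n$ with $|Z'w|^2=\|R\|$; any unit vector will do if $k=1$. If $z$ is the last row of $Z$, then

$$
\lambda\ge|Zw|^2=\|R\|+|zw|^2 .
$$

So $\lambda>\|R\|$ for all $z$ outside a hyperplane, and hence for almost every $Z$. The same argument applied to $Z^*$ gives $\lambda>\|C\|$ almost everywhere.

**Step 2. A divergence-free vector field on $\Omega$.** Let $Z\in\Omega$, and let $u$ be any unit eigenvector of $ZZ^*$ with eigenvalue $\lambda$. Then $u_k\ne0$, since otherwise $\lambda=u^*ZZ^*u\le\|R\|$. It follows that $\lambda$ is simple, because an eigenspace of dimension at least two would contain a unit vector with $u_k=0$. By (F1), $\lambda$ and $P=uu^*$ are smooth functions on $\Omega$.

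The vector $v=Z^*u$ satisfies $|v|^2=\lambda>0$ and $Z^*Zv=\lambda v$. Since $\lambda>\|C\|$, the same reasoning gives $v_n\neq0$. Therefore $(PZ)_{kn}=u_k\bar v_n\ne0$, and we may set

$$
\theta(Z)=\arg\,(PZ)_{kn},\qquad V=-\tfrac{\mathrm i}{2}\nabla\theta .
$$

Local branches of $\theta$ are smooth and differ by constants, so $V$ is a well-defined smooth vector field on $\Omega$. In the coordinates $Z_{ij}=x_{ij}+\mathrm i y_{ij}$, its components are $\frac12(\partial\theta/\partial y_{ij},\,-\partial\theta/\partial x_{ij})$. Hence $\operatorname{div}V=0$, by equality of mixed partial derivatives.

**Step 3. Derivatives along $V$.** Let $f$ be a smooth real function on $\Omega$, and let $Vf$ be its derivative along $V$. Multiplication by $\mathrm i$ is an isometry, so

$$
Vf=\big\langle\nabla f,\,-\tfrac{\mathrm i}{2}\nabla\theta\big\rangle=\big\langle\tfrac{\mathrm i}{2}\nabla f,\,\nabla\theta\big\rangle .\tag{3}
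$$

That is, $Vf(Z)$ is the derivative of $\theta(Z_s)$ at $s=0$ along any curve with $Z_0=Z$ and initial velocity $\frac{\mathrm i}{2}\nabla f(Z)$. We use this twice.

(a) Take $f=\lambda$. By (F1), $d\lambda=u^*d(ZZ^*)u=2\langle PZ,dZ\rangle$, so $\nabla\lambda=2PZ$. We can therefore use the curve $Z_s=e^{\mathrm isP}Z$. Since $P$ commutes with $ZZ^*$, we have $Z_sZ_s^*=ZZ^*$, so $Z_s$ has the same projection $P$. As $PZ_s=e^{\mathrm is}PZ$, the angle $\theta$ increases at unit speed. Thus $V\lambda=1$.

(b) Take $f=\operatorname{tr}(SZZ^*)+\operatorname{tr}(TZ^*Z)$, where

$$
S=\begin{pmatrix}S_0&0\\0&a\end{pmatrix},\qquad T=\begin{pmatrix}T_0&0\\0&b\end{pmatrix}
$$

are Hermitian matrices of sizes $k$ and $n$, and $a,b\in\mathbb R$. Here $\nabla f=2(SZ+ZT)$, so we can use the curve $Z_s=e^{\mathrm isS}Ze^{\mathrm isT}$. The projection belonging to $Z_s$ is $P_s=e^{\mathrm isS}Pe^{-\mathrm isS}$, and therefore

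$$
(P_sZ_s)_{kn}=\big(e^{\mathrm isS}PZe^{\mathrm isT}\big)_{kn}=e^{\mathrm is(a+b)}(PZ)_{kn}.
$$

Thus $Vf=a+b$.

In (b), the choice $a=b=0$ gives $f=\operatorname{tr}(S_0R)+\operatorname{tr}(T_0C)$ with arbitrary Hermitian $S_0,T_0$. These are all the real linear functionals of $(R,C)$. The choice $S=\operatorname{diag}(\pi_1,\dots,\pi_k)$ and $T=\operatorname{diag}(\hat\pi_1,\dots,\hat\pi_n)$ gives $f=H$. Altogether,

$$
V\lambda=1,\qquad VR=0,\qquad VC=0,\qquad VH=c.\tag{4}
$$

**Step 4. The flow.** Let $\Phi_t$ be the flow of $V$. By (4), $\Phi_t$ preserves $R$ and $C$, adds $t$ to $\lambda$ and hence to $G$, and adds $ct$ to $H$.

For $Z\in\Omega$, the point $\Phi_t(Z)$ is defined for every $t>-G(Z)$. Indeed, suppose $-G(Z)<t_0\le0\le t_1$. During the time interval $[t_0,t_1]$, the trajectory is confined to the set

$$
\{G\ge G(Z)+t_0\}\cap\{\lambda\le\lambda(Z)+t_1\}.
$$

This is a compact subset of $\Omega$, so (F2) applies.

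Consequently, for each $t\ge0$, the map $\Phi_t$ is a diffeomorphism from $\{G>0\}$ onto $\{G>t\}$, with inverse $\Phi_{-t}$. It preserves Lebesgue measure by (F2). So for every bounded measurable function $g$,

$$
\int_{\{G>t\}}g(R,C)\,e^{-H}\,dZ=e^{-ct}\int_{\{G>0\}}g(R,C)\,e^{-H}\,dZ .
$$

By Step 1, this says that $\mathbb E\big[g(R,C)\mathbf 1_{\{G>t\}}\big]=e^{-ct}\,\mathbb E\big[g(R,C)\big]$, which is the lemma. ∎

## 3. Proof of the theorem

Call a set $\Gamma$ of sites *space-like* if $(i-i')(j-j')\le0$ for all $(i,j),(i',j')\in\Gamma$. Rows, columns and down-right paths are space-like. Write $X_\Gamma=(X(p))_{p\in\Gamma}$ and $Y_\Gamma=(Y(p))_{p\in\Gamma}$.

**Theorem 3.** *For every finite space-like set $\Gamma$, the vectors $X_\Gamma$ and $Y_\Gamma$ have the same law.*

Taking $\Gamma=\{(N,1),\dots,(N,m)\}$ for each $m\ge1$ gives Theorem 1.

*Proof.* Let $D(\Gamma)$ be the union of the rectangles $\{1,\dots,i\}\times\{1,\dots,j\}$ over $(i,j)\in\Gamma$. We use induction on $|D(\Gamma)|$. There is nothing to prove if $\Gamma$ is empty.

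Otherwise, choose $(k,n)\in\Gamma$ with $k+n$ maximal. Form $\Gamma'$ from $\Gamma$ by removing $(k,n)$ and adding $(k-1,n)$ and $(k,n-1)$, omitting any point with a zero coordinate. Every $(i,j)\in\Gamma'$ satisfies

$$
\text{(I)}\quad i\le k-1,\ \ j\ge n\qquad\text{or}\qquad\text{(II)}\quad i\ge k,\ \ j\le n-1 .
$$

This is clear for the added points. For the others, maximality rules out $i\ge k,\ j\ge n$, and the space-like property rules out $i<k,\ j<n$.

In both cases, $(i-i')(j-j')\le0$ when $(i',j')$ is either of the added points. So $\Gamma'$ is space-like. Also $D(\Gamma')\subset D(\Gamma)\setminus\{(k,n)\}$. By the induction hypothesis, $X_{\Gamma'}$ and $Y_{\Gamma'}$ have the same law.

*The weight $W_{kn}$ is independent of $Y_{\Gamma'}$.* Indeed, $Y_{\Gamma'}$ depends only on the weights in $D(\Gamma')$.

*The gap $G$ of $A^{k,n}$ is independent of $X_{\Gamma'}$.* To see this, let $R$ and $C$ be the Gram matrices attached to $A^{k,n}$ in Section 2. For $(i,j)\in\Gamma'$, the variable $X(i,j)$ is the largest eigenvalue of

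$$
\begin{aligned}
A^{i,j}(A^{i,j})^*&=\Big(R_{rs}+\sum_{n<m\le j}A_{rm}\bar A_{sm}\Big)_{r,s\le i}&&\text{in case (I)},\\
(A^{i,j})^*A^{i,j}&=\Big(C_{rs}+\sum_{k<m\le i}\bar A_{mr}A_{ms}\Big)_{r,s\le j}&&\text{in case (II)}.
\end{aligned}
$$

So $X_{\Gamma'}$ is a function of $(R,C)$ and of the entries outside the block $A^{k,n}$. Those entries are independent of $(G,R,C)$, and $G$ is independent of $(R,C)$ by Lemma 2. This proves the claim.

By Lemma 2, $G$ has the same law as $W_{kn}$. Therefore $(X_{\Gamma'},G)$ and $(Y_{\Gamma'},W_{kn})$ have the same law. By (1) and (2), one and the same function maps the first pair to $X_\Gamma$ and the second pair to $Y_\Gamma$. ∎

## 4. Remarks

**Where the hypotheses enter.** The entries must be complex for $V$ to be defined. The additive form $\pi_i+\hat\pi_j$ of the rates is what makes $H$ one of the functions in Step 3(b). The flow itself does not depend on the parameters.

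**The full arrays $X$ and $Y$ have different laws.** Take all rates equal to $1$. Then $Y(2,2)-Y(1,1)=\max\{W_{12},W_{21}\}+W_{22}$ is independent of $Y(1,1)$ and has mean $5/2$. On the other hand,

$$
0\le X(2,2)-X(1,1)=|A_{12}|^2+|A_{21}|^2+|A_{22}|^2-\frac{|\det A^{2,2}|^2}{X(2,2)} .
$$

This tends to $|A_{12}|^2+|A_{21}|^2$ as $|A_{11}|\to\infty$ with the other entries fixed. By dominated convergence, its conditional mean given $X(1,1)=x$ tends to $2$ as $x\to\infty$. So the space-like hypothesis in Theorem 3 cannot be dropped. Ferrari and Frings [9] study a similar restriction for minors of matrix diffusions.

**Sources of the ideas.** The pair $(\lambda,\theta)$ is an action–angle pair of the kind found in the Gelfand–Cetlin systems of Guillemin and Sternberg [12]. Identity (3) is the antisymmetry of the Poisson bracket, and Step 3(b) is an instance of Noether's theorem. Induction by flipping one corner of a down-right path is familiar from proofs of the Burke property, as in [3]. The form of Lemma 2 is suggested by the one-step update of the extreme particle in the dynamics of [4, 16]. No result from these papers is used in the proof.

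## References

1. M. Adler, P. van Moerbeke and D. Wang, Random matrix minor processes related to percolation theory, *Random Matrices Theory Appl.* 2 (2013). arXiv:1301.7017.
2. J. Baik, G. Ben Arous and S. Péché, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, *Ann. Probab.* 33 (2005), 1643–1697.
3. M. Balázs, E. Cator and T. Seppäläinen, Cube root fluctuations for the corner growth model associated to the exclusion process, *Electron. J. Probab.* 11 (2006), 1094–1132.
4. A. Borodin and P. L. Ferrari, Anisotropic growth of random surfaces in 2+1 dimensions, *Comm. Math. Phys.* 325 (2014), 603–684.
5. A. Borodin and S. Péché, Airy kernel with two sets of parameters in directed percolation and random matrix theory, *J. Stat. Phys.* 132 (2008), 275–290.
6. M. Defosseux, Orbit measures, random matrix theory and interlaced determinantal processes, *Ann. Inst. Henri Poincaré Probab. Stat.* 46 (2010), 209–249.
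7. A. B. Dieker and J. Warren, On the largest-eigenvalue process for generalized Wishart random matrices, *ALEA Lat. Am. J. Probab. Math. Stat.* 6 (2009), 369–376. arXiv:0812.1504.
8. E. Dimitrov and Z. Yang, A note on last passage percolation and Schur processes, arXiv:2510.04713.
9. P. L. Ferrari and R. Frings, On the partial connection between random matrices and interacting particle systems, *J. Stat. Phys.* 141 (2010), 613–637.
10. P. J. Forrester and T. Nagao, Determinantal correlations for classical projection processes, *J. Stat. Mech.* (2011), P08011.
11. P. J. Forrester and E. M. Rains, Jacobians and rank 1 perturbations relating to unitary Hessenberg matrices, *Int. Math. Res. Not.* (2006), Art. ID 48306.
12. V. Guillemin and S. Sternberg, The Gelfand–Cetlin system and quantization of the complex flag manifolds, *J. Funct. Anal.* 52 (1983), 106–128.
13. K. Johansson, Shape fluctuations and random matrices, *Comm. Math. Phys.* 209 (2000), 437–476.
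14. N. O'Connell, T. Seppäläinen and N. Zygouras, Geometric RSK correspondence, Whittaker functions and symmetrized random polymers, *Invent. Math.* 197 (2014), 361–416.
15. Y. Sun, Matrix models for multilevel Heckman–Opdam and multivariate Bessel measures, arXiv:1609.09096.
16. J. Warren and P. Windridge, Some examples of dynamics for Gelfand–Tsetlin patterns, *Electron. J. Probab.* 14 (2009), 1745–1769.
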